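# Fukaya's disc superpotential by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya attached to a Maslov-zero Lagrangian $L$ in a symplectic Calabi–Yau threefold $M$ a function on $H^1(L;\Lambda_+)$. Its critical points are the gauge classes of bounding cochains, and its critical values are invariants of $(M,L,J)$. We give a short proof of this theorem and of the wall-crossing formula, from the same foundations. The proof uses one application of Stokes' theorem, one fixed-point equation, one ordinary differential equation, and the fact that a polynomial with infinitely many zeros vanishes.

## 1. The theorem

Let $(M,\omega)$ be a symplectic 6-manifold, closed or convex at infinity, with $c_1(M)=0$ in $H^2(M;\mathbb Q)$. Let $L$ be a closed relatively spin Lagrangian submanifold with vanishing Maslov index. Call a tame almost complex structure $J$ *admissible* if no nonconstant $J$-holomorphic sphere meets $L$.

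Let $\Lambda_0$ be the real Novikov ring and $\Lambda_+$ its maximal ideal. After auxiliary choices, [F1] constructs a filtered $A_\infty$ algebra $A$ on the de Rham complex of $L$. We write $\mathrm{MC}(A)$ for its set $\mathcal M(L;J;\Lambda_+)$ of gauge classes of bounding cochains.

Given admissible $J$ and $J'$, fix a path $J_t$ between them and put
$$N=\sum_{0\ne\alpha\in H_2(M;\mathbb Z)} n(\alpha)\,T^{\omega(\alpha)}.$$
Here $n(\alpha)$ is the virtual intersection number of $L$ with the $J_t$-holomorphic spheres of class $\alpha$, $t\in[0,1]$. If $J=J'$ we take the constant path, so that $N=0$.

**Theorem.** *Let $J$ be admissible.*

1. *The auxiliary choices determine a power series $\Psi:H^1(L;\Lambda_+)\to\Lambda_+$.*
2. *There is a bijection $\iota:\mathrm{MC}(A)\to\operatorname{Crit}\Psi$. The value $\Psi(\iota[b])$ is the disc count $\sum_k\frac1{k+1}\langle\mathfrak m_k(b,\dots,b),b\rangle+\mathfrak m_{-1}$, in the precise sense of (8) below.*
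3. *Let $A',\Psi',\iota'$ come from an admissible $J'$ and any auxiliary choices. Let $\mathfrak f:A\to A'$ be any gapped filtered $A_\infty$ homomorphism whose energy-zero linear term induces the identity on $H^1(L;\mathbb R)$. Then*
$$\Psi'(\iota'\,\mathfrak f_*[b])=\Psi(\iota[b])+N\qquad\text{for all }[b]\in\mathrm{MC}(A).$$

The isomorphisms by which [F1] identifies the sets $\mathrm{MC}(A)$ for different choices are the identity in energy zero. So the case $J=J'$ gives Fukaya's main theorem [F2, Theorem 1.1], and the general case gives his wall-crossing formula [F2, Theorem 1.3]. If $L$ is a rational homology sphere, then $\mathrm{MC}(A)$ is a point and $\Psi(0)$ is his numerical invariant.

### Previous work

The theorem is Fukaya's, and he credits the term $\mathfrak m_{-1}$ to Joyce. Solomon and Tukachinsky [ST] prove invariance of the superpotential along a pseudo-isotopy in all dimensions, using cyclic $A_\infty$ structure equations and regularity hypotheses. Hirschi and Hugtenburg [HH] remove those hypotheses and the energy cut-off by using global Kuranishi charts, keeping the algebraic argument of [ST]. Giterman and Solomon [GS] extend the algebra to inner products that are cyclic only up to homotopy.

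The description of disc counts as Chern–Simons theory with Wilson loops is Witten's [W]. Iacovino [I] develops its abelian version through integrals indexed by trees, and obtains a potential up to master homotopy.

### What is new

We use Witten's action in closed form. The steps of Fukaya's proof are then replaced as follows.

| Step | In [F2] | Here |
|---|---|---|
| Changing the perturbation | Inhomogeneous pseudo-isotopies and a cyclic $A_\infty$ computation (also in [ST], [HH]) | Stokes' theorem gives a square (Lemma 2) |
| Descending to $H^1$ | Sums over ribbon trees | A fixed-point equation (Lemma 3) |
| Removing the energy cut-off | Inductive extension of inhomogeneous algebras and pseudo-isotopies | Composing changes of variables (Lemma 4) |
| Comparing two limits | Pseudo-isotopies of pseudo-isotopies | Polynomial interpolation (Lemma 5) |

Lemma 2 is a resummed form of the computations in [F2] and [ST], proved here without $A_\infty$ relations. Lemmas 3 and 4 use Kuranishi's method and Moser's trick. Interpolating iterates is a standard device in dynamics; see [P].

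To our knowledge, the use of Lemma 5 in this subject is new. So is the resulting strengthening in part 3, where $\mathfrak f$ need not be cyclic or come from geometry. Section 6 adds that the whole function $\Psi$ is unique up to a change of variables.

No result of [F2] is used. Like [F2], we take the perturbed moduli spaces and the definition of $A$ from [F1]. We do not simplify those foundations.

## 2. Foundations and notation

### 2.1 Formal maps

For a real vector space $V$, let $V_+$ be the space of series $\sum v_iT^{\lambda_i}$ with $v_i\in V$ and $0<\lambda_i\to\infty$. A *formal map* is a series
$$f(v)=\sum_{k,\lambda}T^\lambda f_{k,\lambda}(v,\dots,v),\qquad f_{0,0}=0,$$
where $f_{k,\lambda}$ is $k$-linear and $\lambda$ runs over a closed discrete subset of $[0,\infty)$.

Formal maps can be composed and differentiated, and they preserve congruences modulo $T^E$. A congruence between formal maps that holds at all points of $V_+$ holds coefficientwise: substitute $sT^\varepsilon v$ with $s$ real and $\varepsilon$ small. Such a congruence may therefore be differentiated.

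Call $f$ *small* if only exponents $\lambda>0$ occur. A *change of variables* is a map of the form identity plus small. These maps form a group, and their derivatives are invertible over $\Lambda_0$.

Let $f$ be small, and let $f_t$ be a smooth family of small maps. Each of the problems
$$v=w+f(v)\qquad\text{and}\qquad \dot v=f_t(v),\quad v(0)=w$$
has a unique solution, by induction on the power of $T$. The solution is $w$ plus a small function of $w$. Uniqueness also holds modulo $T^E$.

### 2.2 The geometric input

For $0\neq\beta\in H_2(M,L;\mathbb Z)$, let $\mathcal M_k(\beta)$ be the space of stable discs with $k$ labelled boundary points, *in any cyclic order*. For $k\ge1$ it consists of $(k-1)!$ copies of the usual space. Its virtual dimension is $k$.

For a path $J_t$ we use the same notation for the parametrized space. It has virtual dimension $k+1$, and its evaluation maps take values in $X=[0,1]\times L$.

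We use the following results of [F1, §§3–5 and Lemmas 11.1, 11.2]. For each $E>0$, the spaces with $\omega(\beta)<E$ carry oriented Kuranishi structures and continuous families of multisections. Call such a choice a *system of level $E$*. Systems for $J_0$ and $J_1$ extend to a system on the parametrized spaces, which we call a *path*. Systems and paths have these properties.

**(G1)** Smooth forms can be integrated, and Stokes' theorem and the fibre product formula hold. Each single evaluation map is submersive, so push-forward along it gives smooth forms.

**(G2)** The data on $\mathcal M_k(\beta)$ are invariant under relabelling and are pulled back from $\mathcal M_0(\beta)$. Thus one may integrate first over the fibre $(\partial u)^k$ above a disc $u$.

**(G3)** For a path, compatibly with the perturbations,
$$\begin{aligned}\partial\mathcal M_0(\beta)={}&\mathcal M_0(\beta)|_{t=1}-\mathcal M_0(\beta)|_{t=0}\\&-\frac12\sum_{\beta_1+\beta_2=\beta}\mathcal M_1(\beta_1)\times_X\mathcal M_1(\beta_2)-\sum_{\alpha\mapsto\beta}\mathcal M_1^{\rm cl}(\alpha)\times_M L.\end{aligned}$$
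Here $\beta_1,\beta_2\ne0$, and $\frac12$ denotes the quotient by exchanging the discs. The last term consists of spheres through $L$ and has count $\sum_{\alpha\mapsto\beta}n(\alpha)$. For $k\geq1$, the boundary of $\mathcal M_k(\beta)$ consists of the faces above the first three terms, and faces where two or more marked points lie on a constant disc.

*Orientations.* We orient $\mathcal M_k(\beta)$ as base times fibre in (G2). We orient $\mathcal M_1\times_X\mathcal M_1$ so that $\int f_1f_2=\int_X ev_*f_1\wedge ev_*f_2$. The nodal face then has a universal sign [FOOO, §8.3]. Reversing the orientation of every $\mathcal M_0(\beta)$ reverses that sign, and we make the choice displayed in (G3). The last term of (G3) fixes the sign convention for $n(\alpha)$.

### 2.3 The action

For a 1-form $b$ and a disc $u$, put $\ell_b(u)=\oint_{\partial u}b$. By (G2),
$$\int_{\mathcal M_0(\beta)}\ell_b^k=\int_{\mathcal M_k(\beta)}ev_1^*b\wedge\dots\wedge ev_k^*b.$$
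Likewise the 2-form $ev_*(\ell_b^k)$, pushed forward from $\mathcal M_1(\beta)$, is the push-forward of a smooth form on $\mathcal M_{k+1}(\beta)$. We take these expressions as definitions, so no smoothness of $\ell_b$ at nodal discs is needed.

For a system of level $E$ and $b\in\Omega^1(L)_+$, define
$$W(b)=\sum_\beta T^{\omega(\beta)}\int_{\mathcal M_0(\beta)}e^{\ell_b},\qquad j(b)=\sum_\beta T^{\omega(\beta)}\,ev_*(e^{\ell_b}),$$
with sums over $0<\omega(\beta)<E$. Set
$$S(b)=\frac12\int_L b\wedge db+W(b),\qquad F(b)=db+j(b).$$
Differentiation gives
$$DS(b)\,a=\int_L a\wedge F(b).\tag{1}$$
Since $\ell_{df}=0$, adding an exact form to $b$ changes neither $S(b)$ nor $j(b)$. For the same reason $\int_L df\wedge j(b)=0$ for all $f$, so $j(b)$ is closed.

For a path, regard a smooth family $b_t$ as a 1-form $B$ on $X$. The same formula defines
$$j(B)=j_t(b_t)+dt\wedge c_t(b_t).\tag{2}$$
The maps $j_t$ and $c_t$ are small, and are unchanged by adding exact forms to their argument. Testing $j(B)$ against $\rho(t)\,dt\wedge df$ shows that $j_t(b)$ is closed. Put $F_t(b)=db+j_t(b)$.

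### 2.4 The set $\mathrm{MC}(A)$

This subsection unwinds the definition of $A$ in [F1, §§7–9, 11, 12].

A system defines an $A_\infty$ structure modulo $T^E$ that deforms the de Rham algebra. The operation $\mathfrak m_{k,\beta}$ pulls back and pushes forward along the part of $\mathcal M_{k+1}(\beta)$ with one of the $k!$ cyclic orders. For a path, the same operation with target $X$ is $\mathfrak m^t_{k,\beta}+dt\wedge\mathfrak c^t_{k,\beta}$. Since $b\wedge b=0$, we have
$$\sum_k\mathfrak m_k(b,\dots,b)=F(b),\qquad \sum_k\mathfrak c^t_k(b,\dots,b)=c_t(b).\tag{3}$$
(The signs are checked after Lemma 2. Other conventions differ by an overall sign or by $b\mapsto-b$.) In the same way,
$$S(b)=\sum_k\frac1{k+1}\langle\mathfrak m_k(b,\dots,b),b\rangle+\mathfrak m_{-1},\qquad \mathfrak m_{-1}=W(0).$$

Integrating $-\mathfrak c^t$ gives $A_\infty$ isomorphisms modulo $T^E$ from time $0$ to time $t$. By (3), they act on 1-forms by the flow $\Phi_t$ of
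$$\dot b=-c_t(b).$$
Thus $\Phi_t$ carries the solutions of $F_0\equiv0$ bijectively to those of $F_t\equiv0$. Also $\Phi_t(b+df)=\Phi_t(b)+df$.

To remove the cut-off, choose $E_n\uparrow\infty$ and systems $\mathfrak s_n$ of level $E_n$. Join $\mathfrak s_n$ to $\mathfrak s_{n+1}$ by a path of level $E_n$ with $J$ constant. Let $A_n$ be the algebra of $\mathfrak s_n$, and let $g_n$ be the composite of the isomorphisms of the first $n-1$ paths. Then $A$ is the limit of the pulled-back structures:
$$A\equiv g_n^*A_n\pmod{T^{E_n}}.$$
We have set $\mathfrak c^t_{k,\beta}=0$ above each cut-off. Any other extension, with composites $\tilde g_n$, gives an isomorphic algebra through $\lim\tilde g_n^{-1}g_n$.

Write $S_n,F_n$ for the maps attached to $\mathfrak s_n$. Let $\mathcal B_n$ be the set of solutions of $F_n(b)\equiv0\pmod{T^{E_n}}$, taken modulo $T^{E_n}$ and modulo exact forms. The inverse flows give maps $\mathcal B_{n+1}\to\mathcal B_n$.

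**Lemma 1.** *The map $[b]\mapsto(g_nb)_n$ is a bijection $\mathrm{MC}(A)\to\varprojlim\mathcal B_n$.*

*Proof.* A form $b$ is a bounding cochain of $A$ exactly when $F_n(g_nb)\equiv0\pmod{T^{E_n}}$ for all $n$. The $g_n$ commute with adding exact forms, and $(\Omega^1/d\Omega^0)_+$ is complete. It therefore suffices to show that gauge equivalence means differing by an exact form.

A gauge equivalence is a path of bounding cochains with $\dot b+\mathfrak m_1^bf=0$, where $f$ is a path of functions and $\mathfrak m_1^bf=\sum\mathfrak m_k(b,\dots,f,\dots,b)$ [FOOO, §4.3]. So it suffices to show that $\mathfrak m_1^bf=\pm df$.

For $\beta\ne0$, the geometric operations $\mathfrak m_{k,\beta}$ and $\mathfrak c^t_{k,\beta}$ vanish when an input is a function. Indeed, by (G2) one integrates a 0-form over an arc. The two wedge-product terms in $\mathfrak m_1^bf$ cancel, so the formula holds in $A_n$. The linearization of $g_n$ at $b$ is a chain isomorphism modulo $T^{E_n}$ that fixes both $f$ and $df$. Hence the formula holds in $A$. ∎

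## 3. The square

**Lemma 2.** *For a path of level $E$ with end actions $S_0,S_1$, and any smooth family $b_t\in\Omega^1(L)_+$,*
$$\begin{aligned}S_1(b_1)-S_0(b_0)-N&\equiv\frac12\int_X\bigl(dB+j(B)\bigr)^2\\&=\int_0^1dt\int_L\bigl(\dot b_t+c_t(b_t)\bigr)\wedge F_t(b_t)\pmod{T^E}.\end{aligned}\tag{4}$$

*Proof.* Apply Stokes' theorem to $ev_1^*B\wedge\dots\wedge ev_k^*B$ on $\mathcal M_k(\beta)$. The $k$ terms of its differential have equal integrals, by relabelling. Faces with a constant disc contribute nothing, because $B\wedge B=0$. On a nodal disc $u_1\cup u_2$, the boundary integral of $B$ is $\ell_B(u_1)+\ell_B(u_2)$. So (G2) and (G3) give
$$\begin{aligned}k\int_{\mathcal M_1(\beta)}\ell_B^{k-1}\,ev^*dB={}&\int_{\mathcal M_0(\beta)|_{t=1}}\ell_{b_1}^k-\int_{\mathcal M_0(\beta)|_{t=0}}\ell_{b_0}^k-\delta_{k0}\sum_{\alpha\mapsto\beta}n(\alpha)\\&-\frac12\sum_{\beta_1+\beta_2=\beta}\int_{\mathcal M_1(\beta_1)\times_X\mathcal M_1(\beta_2)}\bigl(\ell_B(u_1)+\ell_B(u_2)\bigr)^k.\end{aligned}$$
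Multiply by $T^{\omega(\beta)}/k!$ and sum over $k$ and $\beta$. The exponential in the last term factors, so
$$W_1(b_1)-W_0(b_0)-N\equiv\int_X j(B)\wedge dB+\frac12\int_X j(B)\wedge j(B).$$
The term $\frac12\int_Lb\wedge db$ changes by $\frac12\int_X dB\wedge dB$, which completes the square.

The second line of (4) follows from (2), which gives $dB+j(B)=F_t(b_t)+dt\wedge(\dot b_t+c_t(b_t))$. ∎

*Check of signs.* The first line of (4) holds, with the same proof, for every 1-form $B$ on $X$. Varying $B$ by a form $\eta$ supported in the interior gives
$$\int_X\bigl(d\eta+Dj(B)\eta\bigr)\wedge\bigl(dB+j(B)\bigr)\equiv0.$$
This is the $A_\infty$ relation with all inputs $B$, paired with $\eta$. So the signs in (3) are those that turn Stokes' formula into the $A_\infty$ relations, as the construction of $\mathfrak m$ requires.

## 4. The function on $H^1$: proof of parts 1 and 2

Fix a Riemannian metric on $L$ and identify $H=H^1(L;\mathbb R)$ with the harmonic 1-forms. Let $\Pi$ be the harmonic projection and let $K=d^*\Delta^{-1}$. Then
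$$1-\Pi=dK+Kd,\qquad\Pi K=0.$$
For a 1-form $a$ and a harmonic 2-form $\eta$,
$$\int_La\wedge\eta=\int_L\Pi a\wedge\eta.\tag{5}$$

For a system, or for a time slice of a path, let $\sigma(h)$ be the unique solution of
$$b=h-Kj(b),\qquad h\in H_+.\tag{6}$$
For a system, put $\psi=S\circ\sigma$. In Lemmas 3 and 4, congruences are modulo $T^E$.

**Lemma 3.**

(a) *$\Pi\sigma(h)=h$, and $F(\sigma(h))$ is harmonic.*

(b) *If $F(b)\equiv0$, then $b\equiv\sigma(\Pi b)+dKb$.*

(c) *For a system, $\Pi$ induces a bijection from $\{F\equiv0\}$, modulo exact forms and $T^E$, to $\{D\psi\equiv0\}$ modulo $T^E$. It carries $S$ to $\psi$.*

*Proof.* (a) The first claim follows from $\Pi K=0$. Since $j=j(\sigma(h))$ is closed, $F(\sigma(h))=j-dKj=\Pi j$.

(b) Put $b'=b-dKb$. Then $b'=\Pi b+Kdb\equiv\Pi b-Kj(b')$. Uniqueness in (6) gives $b'\equiv\sigma(\Pi b)$.

(c) By (1), (5) and (a),
$$D\psi(h)\,v=\int_L v\wedge F(\sigma(h))\qquad(v\in H).$$
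By Poincaré duality, $D\psi(h)\equiv0$ if and only if $F(\sigma(h))\equiv0$. By (a) and (b), $\sigma$ and $\Pi$ are then inverse to each other on the stated sets. Finally, (b) gives $S(b)\equiv\psi(\Pi b)$. ∎

**Lemma 4.** *A path of level $E$ determines a change of variables $\phi$ of $H_+$ such that*
$$\psi_1\circ\phi\equiv\psi_0+N,\qquad\text{and}\qquad \phi(\Pi b)\equiv\Pi\,\Phi_1(b)\ \text{ whenever }F_0(b)\equiv0.$$

*Proof.* Let $\phi$ be the time-one map of
$$\dot h=-\Pi\,c_t(\sigma_t(h)).\tag{7}$$
Take a solution $h_t$ and put $b_t=\sigma_t(h_t)$. By Lemma 3(a), $F_t(b_t)$ is harmonic and $\Pi(\dot b_t+c_t(b_t))=0$. By (5), the last integral in (4) vanishes. This proves the first claim.

Now suppose $F_0(b)\equiv0$, and put $b_t=\Phi_t(b)$. Then $F_t(b_t)\equiv0$. By Lemma 3(b), $b_t$ is congruent to $\sigma_t(\Pi b_t)$ plus an exact form. Hence $\Pi b_t$ solves (7) modulo $T^E$, and uniqueness gives the second claim. ∎

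**Construction of $\Psi$.** Let $\sigma_n,\psi_n$ belong to the system $\mathfrak s_n$ of §2.4, and let $\phi_n$ belong to the $n$th path. Put $\gamma_n=\phi_{n-1}\circ\dots\circ\phi_1$. These paths have $N=0$, so Lemma 4 gives
$$\psi_{n+1}\circ\gamma_{n+1}\equiv\psi_n\circ\gamma_n\pmod{T^{E_n}}.$$
We can therefore define
$$\Psi=\lim_{n\to\infty}\psi_n\circ\gamma_n.$$

**Its critical points.** Let $Z_n$ be the set of solutions of $D\psi_n\equiv0\pmod{T^{E_n}}$, taken modulo $T^{E_n}$. These sets form an inverse system under the maps $\phi_n^{-1}$.

Each $D\gamma_n$ is invertible and $H_+$ is complete. So $h\mapsto(\gamma_nh)_n$ is a bijection $\operatorname{Crit}\Psi\to\varprojlim Z_n$. By Lemmas 3(c) and 4, $\Pi$ identifies the inverse systems $(\mathcal B_n)$ and $(Z_n)$. With Lemma 1 we obtain
$$\iota:\ \mathrm{MC}(A)\cong\varprojlim\mathcal B_n\cong\varprojlim Z_n\cong\operatorname{Crit}\Psi.$$
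By Lemma 3(c),
$$\Psi(\iota[b])\equiv\psi_n(\Pi g_nb)\equiv S_n(g_nb)\pmod{T^{E_n}}\qquad\text{for all }n.\tag{8}$$
This proves parts 1 and 2. Formula (8) also shows that the critical values do not depend on the metric. ∎

## 5. Invariance: proof of part 3

Modulo $T^E$, Lemma 4 gives one identification of critical sets with the required effect on values. The next lemma shows that the identification induced by $\mathfrak f$ must have the same effect.

**Lemma 5.** *Let $\psi:H_+\to\Lambda_+$ and $\theta:H_+\to H_+$ be formal maps with $\theta_{1,0}=\mathrm{id}$. Let $Z=\{h:D\psi(h)\equiv0\pmod{T^E}\}$. If $\theta(Z)\subset Z$, then*
$$\psi(\theta(h))\equiv\psi(h)\pmod{T^E}\qquad\text{for all }h\in Z.$$

*Proof.* Fix $h\in Z$. Choose $\varepsilon>0$ so that $T^\varepsilon$ divides $h$ and all positive exponents of $T$ in $\theta$ are at least $2\varepsilon$. Let $x=(x_i)$ be linear coordinates on $H$. Give each $x_i$ weight $\varepsilon$, and give $T^\lambda$ weight $\lambda$.

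Every term of $\theta(x)-x$ has weight at least $2\varepsilon$. So the operator $Qf=f\circ\theta-f$ raises weights by at least $\varepsilon$, and $T^{(r+1)\varepsilon}$ divides $(Q^rx)(h)$. Since $\theta^m=(1+Q)^mx$, the polynomial
$$p(s)=\sum_{0\le r<E/\varepsilon}\binom sr(Q^rx)(h)$$
satisfies $p(m)\equiv\theta^m(h)\pmod{T^E}$ for $m=0,1,2,\dots$.

For $\lambda<E$, the coefficient of $T^\lambda$ in $D\psi(p(s))$ is a polynomial in $s$. It vanishes at every nonnegative integer, because $\theta^m(h)\in Z$. Hence it vanishes identically. Therefore $\frac{d}{ds}\psi(p(s))\equiv0$, and $\psi(p(1))\equiv\psi(p(0))$. ∎

**Proof of part 3.** By (8), we may use the same metric for $A$ and $A'$. Fix $E$, choose $n$ with $E_n,E_n'\ge E$, and work modulo $T^E$. Put $Z=\{D\psi_n\equiv0\}$ and $Z'=\{D\psi_n'\equiv0\}$.

Join $\mathfrak s_n$ to $\mathfrak s_n'$ by any path of level $E$ over $J_t$. Lemma 4 gives a change of variables $\phi$ with $\psi_n'\circ\phi\equiv\psi_n+N$. In particular $\phi(Z)=Z'$.

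Write $\mathfrak f_*b=\sum_k\mathfrak f_k(b,\dots,b)$, and consider the formal map
$$\chi=\Pi\circ g_n'\circ\mathfrak f_*\circ g_n^{-1}\circ\sigma_n.$$
The hypothesis on $\mathfrak f$ gives $\chi_{1,0}=\mathrm{id}$. Filtered $A_\infty$ homomorphisms preserve the Maurer–Cartan equation modulo $T^E$, so Lemma 3 gives $\chi(Z)\subset Z'$. Lemma 5 therefore applies to $\theta=\phi^{-1}\circ\chi$, and yields
$$\psi_n'(\chi(h))\equiv\psi_n(\theta(h))+N\equiv\psi_n(h)+N\qquad(h\in Z).\tag{9}$$

Given $[b]\in\mathrm{MC}(A)$, put $h=\Pi g_nb\in Z$. By Lemma 3(b), we may add an exact form to $b$ so that $g_nb\equiv\sigma_n(h)$. This does not change $[b]$ or $h$. Then $\chi(h)\equiv\Pi g_n'\mathfrak f_*b$, so (8) and (9) give
$$\Psi'(\iota'\,\mathfrak f_*[b])\equiv\Psi(\iota[b])+N\pmod{T^E}.$$
Since $E$ is arbitrary, the Theorem is proved. ∎

## 6. Complements

This section is not needed for the Theorem. Part (a) below recovers the convergence statement of [F2, Theorem 1.2]. Part (b) identifies the critical sets for different choices without assuming that any homomorphism $\mathfrak f$ is given.

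Keep the metric fixed. Write $h=\sum x_ie_i$ in an integral basis of $H$, and put
$$y_i=e^{x_i},\qquad z^\beta=T^{\omega(\beta)}e^{\langle h,\partial\beta\rangle}=T^{\omega(\beta)}y^{\partial\beta}.$$
Let $\beta$ range over the nonzero sums of classes of stable $J_t$-holomorphic discs, $t\in[0,1]$. By Gromov compactness, only finitely many such $\beta$ have energy below a given bound.

**Proposition 6.**

(a) *$\Psi=\sum_\beta a_\beta z^\beta$ with $a_\beta\in\mathbb R$. For some $\delta>0$, this series converges where $|\operatorname{val}(y_i)|<\delta$ for all $i$.*

(b) *There is a change of variables $\phi(h)=h+\sum_\beta v_\beta z^\beta$, with $v_\beta\in H$, such that $\Psi'\circ\phi=\Psi+N$. It extends to an automorphism of the domain in (a).*

*Proof.* The maps of the form in (b) make up a group $U$, which acts on series in the $z^\beta$. Since $\ell_{h+a}=\langle h,\partial\beta\rangle+\ell_a$, solving (6) and (7) by iteration shows that $\sigma_n(h)-h$ and $\psi_n$ are such series, and that the maps of Lemma 4 lie in $U$. Hence $\Psi$ has the stated form.

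Extend $e_i$ to a compactly supported 1-form $\tilde e_i$ on $M$. For a $J_t$-holomorphic disc $u$ of class $\beta$, tameness gives
$$|\langle e_i,\partial\beta\rangle|=\Bigl|\int u^*d\tilde e_i\Bigr|\le C\,\omega(\beta),$$
with $C$ independent of $u$ and $t$. The inequality passes to sums of classes. For small $\delta$ we therefore have $\operatorname{val}(z^\beta)\ge\omega(\beta)/2$ on the domain. So $\Psi$ converges there, and $U$ acts there by $y_i\mapsto y_i\exp(\sum_\beta v_{\beta,i}z^\beta)$.

It remains to find $\phi$. The reduction $U_E$ of $U$ modulo $T^E$ is a real unipotent algebraic group: it acts faithfully and unitriangularly on the span of the $x_i$ and the $z^\beta$ with $\omega(\beta)<E$. Put
$$Y_E=\{\phi\in U_E:\ \Psi'\circ\phi\equiv\Psi+N\pmod{T^E}\}.$$
This set is nonempty by Lemma 4 and the definitions of $\Psi$ and $\Psi'$. It is a coset of the stabilizer of $\Psi$. That stabilizer is connected, being an algebraic subgroup of a real unipotent group.

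For fixed $E$, the images in $U_E$ of the sets $Y_{E'}$, $E'\ge E$, are thus nested cosets of connected Lie subgroups. They stabilize, by dimension. The stable images are nonempty and surject onto one another, so $\varprojlim Y_E$ is nonempty. Any element of it is the required $\phi$. ∎

Finally, fix $y$ in the domain of (a), and replace each weight $T^{\omega(\beta)}$ by $T^{\omega(\beta)}y^{\partial\beta}$. The new weights are multiplicative in $\beta$, have valuation at least $\omega(\beta)/2$, and are unchanged on sphere classes. Sections 2–5 use nothing else about the weights, once congruences at level $E$ are read modulo $T^{E/2}$. So the Theorem also holds for the algebra twisted by $y$ and the function $h\mapsto\Psi(ye^h)$. This describes the critical points on the whole domain by bounding cochains.
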